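\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.\ \ }}
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}
\title[Isometric embeddings]{Isometric embeddings of Riemannian Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nash embedding theorem, Hilbert manifold, smooth approximation.}

\begin{abstract}
Every separable Riemannian Hilbert manifold has a $C^{1}$ isometric embedding
into $\ell_2$. Neither the regularity nor the codimension can be improved. There
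is a complete real analytic metric on $\ell_2$ for which every local $C^1$
isometric immersion into a Hilbert space has infinite codimension, and has a
derivative which is uniformly continuous on no ball.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the isometric embedding problem in infinite
dimensions. Derivatives are Fr\'echet derivatives, and Riemannian metrics are
strong, that is, they induce the topology of each tangent space. The question is
the following. Given a separable Hilbert manifold $M$ with a Riemannian metric
$g$, is there an embedding of $M$ into Hilbert space which induces $g$? If so,
how smooth can it be, and how small can its codimension be?

If the metric is disregarded, the answer is classical. McAlpin \cite{Mc} showed
that $M$ is diffeomorphic to a closed submanifold of $\ell_2$. Eells and
Elworthy \cite{EE} showed that it is even diffeomorphic to an open subset of
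$\ell_2$. Neither theorem gives any control of the induced metric.

In finite dimensions the problem was solved by Nash. He proved in \cite{N1} that
every continuous metric is induced by a $C^1$ embedding into a Euclidean space,
and Kuiper \cite{Ku} showed that, locally, one extra dimension is enough. In
\cite{N2} Nash proved that every smooth metric is induced by a smooth embedding.
Much of the later work concerns the classes $C^{1,\alpha}$; see K\"all\'en
\cite{Ka} for large codimension, and \cite{CDS}, \cite{I} for codimension one.

These constructions do not pass to infinite dimensions. Their estimates depend
on the dimension, and they approximate the metric by locally finite sums of
squares of one-forms. On a Hilbert manifold such a sum has finite rank at each
point, so it is never close to $g$. Riemannian Hilbert manifolds have been
studied since the 1960s (see the survey \cite{BM}), but to our knowledge it has
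not been decided whether any of the three theorems of Nash and Kuiper holds for
them.

We settle all three questions.

\begin{enumerate}
\item Nash's $C^1$ theorem is true. Every continuous metric on $M$ is induced by
a $C^1$ embedding into $\ell_2$, and every strictly short map $M\to\ell_2$ can be
finely approximated by $C^1$ isometric immersions (Theorem \ref{nash}).

\item Nash's smooth theorem is false, even locally. There is a complete real
analytic metric on $\ell_2$, with bounded derivatives of all orders, for which no
nonempty open set has an isometric immersion with uniformly continuous derivative
into any Hilbert space. This excludes $C^2$, and $C^{1,\alpha}$ for every
$\alpha>0$ (Theorem \ref{rigid}(1)). Metrics with no such immersions are abundant
on every Hilbert manifold (Corollary \ref{generic}).

\item Kuiper's theorem is false, even locally and in any finite codimension, for
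the same metric (Theorem \ref{rigid}(2)).
\end{enumerate}

The nearest finite dimensional work is on immersions with controlled second
fundamental form. Gromov \cite[1.F]{G} suggests that, under bounds on curvature
and injectivity radius, local estimates of this kind should not depend on the
dimension. Cheng \cite{Ch} constructs manifolds of bounded curvature having no
Euclidean isometric immersion of bounded mean curvature. Our obstruction comes
from high dimension, and it persists when all derivatives of the metric are
bounded (Corollary \ref{finite}).

The proof of the positive result resembles the scheme by which Azagra, Fry and Keener
\cite{AFK} extend $C^1$ functions from subspaces, and uses their gluing in its
smoothing step. One finds local approximations
whose uniform error is arbitrarily small while their derivative bound stays
fixed. The errors are chosen after the partition of unity, so that they absorb
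its derivatives. A Tietze type iteration then turns the approximate solution
into an exact one. Here the local pieces come from Schoenberg's Gaussian
embedding \cite{S}, which takes the place of Nash's spirals, and from a
construction of Moulis \cite{M}. For the negative results we use a random
multilinear form, as Varopoulos \cite{V} did for von Neumann's inequality, and
test the Gauss equation against it. The idea of regularizing an immersion with
a quadratic error is familiar from \cite{CDS}. We do this with the
Ornstein--Uhlenbeck semigroup, which gives estimates free of the dimension.

All spaces are real. By a manifold we mean a separable metrizable $C^\infty$
manifold modelled on $\ell_2$. A Riemannian metric is given in each chart by a
norm continuous field of positive invertible operators. We write $|\cdot|$ for
Hilbert norms, $\|\cdot\|$ for operator norms, and $B(p,r)$ for open balls. For a
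$C^1$ map $u$ into a Hilbert space we put
$u^*\e(v,w)=\langle du(v),du(w)\rangle$. We call $u$ an \emph{isometric
immersion} if $u^*\e=g$, and an \emph{isometric embedding} if it is also a
homeomorphism onto its image. Its \emph{codimension} at $p$ is that of the range
of $du(p)$. A map $f:M\to\ell_2$ is \emph{strictly short} if each point has a
neighbourhood on which $f$ has Lipschitz constant less than $1$ for the
Riemannian distance. Finally, $(e_i)$ is the usual basis of $\ell_2$, and a map
into $\ell_2$ is \emph{of locally finite type} if each point has a neighbourhood
which is sent into $\operatorname{span}\{e_1,\dots,e_N\}$ for some $N$.

\section{Main Results}

We begin with two local tools. The first wraps a Hilbert space isometrically
into a sphere of any radius. The second is a version of Moulis' approximation
\cite{M}; see also \cite{HJ}, \cite{W}. We prove it because we need both the
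almost optimal constant and the form of the approximating map.

\begin{lemma}\label{local}
Let $X$ be a separable infinite dimensional Hilbert space.
\begin{enumerate}
\item For each $\lambda>0$ there is a $C^\infty$ map $W:X\to\ell_2$, which is a
homeomorphism onto its image, such that $|W(x)|=\lambda$ and $|W'(x)v|=|v|$ for
all $x,v\in X$.
\item Let $f:X\to\ell_2$ be $L$-Lipschitz, $L'>L$ and $\eps>0$. There is an
$L'$-Lipschitz $C^\infty$ map $F:X\to\ell_2$ of locally finite type with
$|F-f|\le\eps$. Each coordinate which vanishes identically for $f$ does so for
$F$.
\end{enumerate}
\end{lemma}

\pf (1) Identify $\ell_2$ with the Hilbert sum $\bigoplus_{k\ge0}X^{\otimes k}$
and put
\[
W(x)=\lambda e^{-|x|^2/2\lambda^2}
\Big(\frac{(x/\lambda)^{\otimes k}}{\sqrt{k!}}\Big)_{k\ge0}.
\]
The power series has infinite radius of convergence, so $W$ is $C^\infty$. We
have $\langle W(x),W(y)\rangle=\lambda^2e^{-|x-y|^2/2\lambda^2}$. Hence
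$|W(x)|=\lambda$ and
$|W(x)-W(y)|^2=2\lambda^2(1-e^{-|x-y|^2/2\lambda^2})$, which gives the other
assertions.

(2) We may take $X=\ell_2$. Let $0<\delta<\tau$ and $l=\log(\tau/\delta)$. Choose
a $C^\infty$ function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\delta]$,
$\chi=1$ on $[\tau,\infty)$ and $|\chi'(t)|\le2/(lt)$. Put
\[
t_k(x)=\Big(\sum_{i\ge k}x_i^2\Big)^{1/2},\qquad
\Psi(x)=\sum_k\chi(t_k(x))\,x_ke_k .
\]
For each $x$ there is $k$ with $t_k<\delta$ near $x$, so $\Psi$ is $C^\infty$ and
of locally finite type. Only coordinates with $t_k(x)<\tau$ are altered, so
$|\Psi(x)-x|\le\tau$. Each $t_k$ is $1$-Lipschitz, so $\|\Psi'(x)\|\le1+b(x)$,
where
\[
b(x)^2=\sum_k\chi'(t_k)^2x_k^2
\le\frac4{l^2}\sum_{k:\ \delta\le t_k\le\tau}\frac{t_k^2-t_{k+1}^2}{t_k^2}
\le\frac{4(1+2l)}{l^2}.
\]
Here the last summand is bounded by $1$, and each of the others by
$\log(t_k^2/t_{k+1}^2)$. Thus $\operatorname{Lip}(\Psi)^2L\le L'$ if $\delta$ is
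small enough.

Let $\xi_i$ be independent random variables with $C^\infty$ densities supported
in $[-2^{-i}\tau,2^{-i}\tau]$, and let $\tilde f(x)=\E f(x+\sum_i\xi_ie_i)$. Then
$\tilde f$ is $L$-Lipschitz and $|\tilde f-f|\le L\tau$. Its restriction to each
$\operatorname{span}\{e_1,\dots,e_N\}$ is a convolution with a smooth kernel, and
so is $C^\infty$. The map $F=\Psi\circ\tilde f\circ\Psi$ has the required
properties once $(1+2L)\tau\le\eps$.\epf

Next we adapt the partition of unity used in \cite{M}, \cite{AFK} so that the
squares add up to one.

\begin{lemma}\label{partition}
Let $M$ be a Riemannian manifold, and let an open neighbourhood $B_a$ of each
$a\in M$ be given. There are points $a_j$, $j\ge1$, and $C^\infty$ functions
$h_j:M\to[0,1]$ with locally finite supports, such that
$\operatorname{supp}h_j\subset B_{a_j}$, $\sum_jh_j^2=1$, and
$M_j:=\sup\|dh_j\|<\infty$ for each $j$.
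\end{lemma}

\pf Using a radial function on a small ball in a chart, choose for each $a$ a
$C^\infty$ function $\varphi_a:M\to[0,\pi/2]$ with bounded differential,
supported in $B_a$ and equal to $\pi/2$ on a neighbourhood of $a$. Countably many
of these neighbourhoods, corresponding to points $a_j$, cover $M$. Put
$h_j=\sin\varphi_{a_j}\prod_{i<j}\cos\varphi_{a_i}$. On the $k$th neighbourhood
we have $h_j=0$ for $j>k$, and
$\sum_{j\le k}h_j^2=1-\prod_{j\le k}\cos^2\varphi_{a_j}=1$.\epf

We can now induce a fixed proportion of any metric by an arbitrarily small map.

\begin{theorem}\label{stage}
Let $q$ be a Riemannian metric on $M$, let $\delta:M\to(0,\infty)$ be continuous,
let $f_0:M\to\ell_2$ be $C^1$ and of locally finite type, and let
$J\subset\mathbb{N}$ be infinite. There is a $C^\infty$ map
$v:M\to\ell_2(J)\subset\ell_2$ such that
\begin{enumerate}
\item $|v|\le\delta$ and $\frac14q\le v^*\e\le\frac34q$;
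\item the ranges of $dv(x)$ and $df_0(x)$ are orthogonal for each $x$;
\item $v$ is a homeomorphism onto its image.
\end{enumerate}
\end{theorem}

\pf For $a\in M$ take a chart around $a$, and let $q_a$ be the form which is
constant in this chart and equal to $\frac38q(a)$. Choose a neighbourhood $B_a$
in the chart on which $\frac14q\le q_a\le\frac12q$ and $\delta\ge\delta(a)/2$,
and which $f_0$ sends into some $\operatorname{span}\{e_1,\dots,e_{N_a}\}$. Apply
Lemma \ref{partition} to $(M,q)$. Then choose $\lambda_j>0$ with
\[
\lambda_j\le\delta(a_j)/2,\qquad\lambda_j^2M_j^2\le2^{-j-2},
\]
and disjoint infinite sets $J_j\subset J$ with $\min J_j>N_{a_j}$. Lemma
\ref{local}(1) gives embeddings $W_j:B_{a_j}\to\ell_2(J_j)$ with
$|W_j|=\lambda_j$ and $W_j^*\e=q_{a_j}$. Define
\[
v=\sum_jh_jW_j .
\]
The sum is locally finite, and $|v|^2=\sum_jh_j^2\lambda_j^2\le\delta^2$. The
summands take values in orthogonal subspaces, and $\langle W_j,dW_j\rangle=0$.
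Therefore
\[
v^*\e=\sum_jh_j^2\,q_{a_j}+\sum_j\lambda_j^2\,dh_j\otimes dh_j .
\]
The first sum lies between $\frac14q$ and $\frac12q$, and the second between $0$
and $\frac14q$. This proves (1). The range of $dv(x)$ lies in the sum of those
$\ell_2(J_j)$ for which $x\in B_{a_j}$, which proves (2).

Suppose that $v(x_k)\to v(x)$, and choose $j$ with $h_j(x)>0$. Projecting onto
$\ell_2(J_j)$ and taking norms, we get $h_j(x_k)\to h_j(x)$. Hence
$x_k\in B_{a_j}$ for large $k$ and $W_j(x_k)\to W_j(x)$, so $x_k\to x$. This
proves (3).\epf

\begin{theorem}\label{nash}
Let $g$ be a Riemannian metric on $M$, let $f:M\to\ell_2$ be strictly short, and
let $\eps:M\to(0,\infty)$ be continuous. There is a $C^1$ isometric immersion
$u:M\to\ell_2$ with $|u-f|\le\eps$. If $f(M)$ lies in a closed subspace of
infinite codimension, then $u$ can be chosen to be an embedding. In particular,
taking $f=0$, the manifold $(M,g)$ has a $C^1$ isometric embedding into $\ell_2$.
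\end{theorem}

\pf If $f(M)$ lies in a closed subspace of infinite codimension, we choose the
orthonormal basis of $\ell_2$ so that the odd coordinates of $f$ vanish.

We first smooth $f$. Let $l(x)$ be the infimum of the Lipschitz constants of $f$
on neighbourhoods of $x$. This function is upper semicontinuous and less than
$1$, so a partition of unity gives a continuous $\theta$ with $l<\theta<1$. Given
$a\in M$, take a chart around $a$, give the model space the inner product $g(a)$,
and choose $l(a)<L<L'<\theta(a)$. On a small enough ball $B_a$ about $a$:
\begin{itemize}
\item $f$ is $L$-Lipschitz in the chart;
\item $\|dF\|\le\theta$, with respect to $g$, for every smooth $F$ which is
$L'$-Lipschitz in the chart;
\item $\eps$ and $1-\theta$ are bounded below by a constant $c_a>0$.
\end{itemize}
Take $a_j,h_j,M_j$ from Lemma \ref{partition}. By Kirszbraun's theorem,
$f|_{B_{a_j}}$ extends to the model space with the same Lipschitz constant and
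with values in the closed span of $f(M)$. So Lemma \ref{local}(2) gives smooth
maps $F_j$ of locally finite type such that
\[
\|dF_j\|\le\theta,\qquad|F_j-f|\le\frac{2^{-j-2}c_{a_j}}{1+M_j}
\qquad\text{on }B_{a_j}.
\]
The map $f_0=\sum_jh_j^2F_j$ is smooth and of locally finite type, and
$|f_0-f|\le\eps/2$. Since $\sum_jh_j\,dh_j=0$,
\[
\|df_0\|=\Big\|\sum_jh_j^2\,dF_j+2\sum_jh_j(F_j-f)\otimes dh_j\Big\|
\le\theta+\frac{1-\theta}2<1 .
\]
Thus $q_0=g-f_0^*\e$ is a Riemannian metric, and $q_0\le g$.

We remove this defect by a series. Let $J_1,J_2,\dots$ be disjoint infinite sets
of odd integers. Given the Riemannian metric $q_{k-1}$, apply Theorem \ref{stage}
to $q_{k-1}$, $2^{-k-1}\eps$, $f_0$ and $J_k$. Call the resulting map $v_k$, and
put $q_k=q_{k-1}-v_k^*\e$. Then $\frac14q_{k-1}\le q_k\le\frac34q_{k-1}$, so
$q_k$ is again a Riemannian metric and the induction continues. We obtain
\[
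q_k\le(3/4)^kg,\qquad\|dv_k\|^2\le(3/4)^k,\qquad|v_k|\le2^{-k-1}\eps .
\]
Hence the series $u=f_0+\sum_kv_k$ and its differentiated series converge locally
uniformly. So $u$ is $C^1$, and $|u-f|\le\eps$. At each point the ranges of
$df_0,dv_1,dv_2,\dots$ are mutually orthogonal, so
\[
u^*\e=f_0^*\e+\sum_k(q_{k-1}-q_k)=g .
\]
Finally, if the odd coordinates of $f$ vanish, so do those of $f_0$. The
projection of $u$ onto $\ell_2(J_1)$ is then $v_1$. Since $v_1$ is a
homeomorphism onto its image, so is $u$.\epf

There is also a relative version.

\begin{corollary}
Let $A\subset M$ be closed, and let $f:M\to\ell_2$ be $C^1$, with $f^*\e=g$ at
the points of $A$ and $\|df\|<1$ elsewhere. There is a $C^1$ map $v:M\to\ell_2$,
vanishing on $A$ together with its derivative, such that
$(f,v):M\to\ell_2\oplus\ell_2$ is an isometric immersion.
\end{corollary}

\pf Theorem \ref{nash} gives $v$ on $M\setminus A$ with $v^*\e=g-f^*\e$ and
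$|v|\le\min\{1,\operatorname{dist}(\cdot,A)\}^2$. Put $v=0$ on $A$. The bound on
$|v|$ shows that $dv=0$ on $A$. Since $\|dv\|^2=\|g-f^*\e\|$, the derivative is
continuous at the points of $A$.\epf

We turn to the sharpness of Theorem \ref{nash}. For $m\ge1$ put $n=4m$, and split
$\{1,\dots,n\}$ into four sets $I_1,\dots,I_4$ of size $m$. The indices $a,b,c,d$
will run over $I_1,I_2,I_3,I_4$ respectively, so they are always distinct. The
next lemma is a standard estimate of Kahane--Salem--Zygmund type.

\begin{lemma}\label{signs}
For each $m$ there are signs $\eps_{abcd}=\pm1$ such that
\begin{enumerate}
\item the $4$-linear form on $(\R^m)^4$ with coefficients $\eps_{abcd}$ has norm
at most $12\sqrt m$;
\item the $m^2\times m^2$ matrices $(\eps_{abcd})_{(a,c),(b,d)}$ and
$(\eps_{abcd})_{(a,d),(b,c)}$ have operator norm at most $12m$.
\end{enumerate}
\end{lemma}

\pf The unit sphere of $\R^N$ has a $\frac18$-net with at most $17^N$ points. The
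norm of a bilinear or $4$-linear form is at most twice its maximum modulus on a
product of such nets. Choose the signs independently and uniformly. The value of
any of our three forms at fixed unit vectors is a sum of signs with coefficients
of square sum $1$. By Hoeffding's inequality its modulus exceeds $t$ with
probability at most $2e^{-t^2/2}$. Take $t=6\sqrt m$ in (1) and $t=6m$ in (2).
The probability of failure is at most
$2\cdot17^{4m}e^{-18m}+4\cdot17^{2m^2}e^{-18m^2}<1$.\epf

Fix such signs. For $x\in\R^n$ define a symmetric matrix $S_m(x)$ by
\begin{equation}\label{S}
\langle S_m(x)v,v\rangle=\frac1{48\sqrt m}\sum_{a,b,c,d}
\eps_{abcd}\,(x_av_b-x_bv_a)(x_cv_d-x_dv_c).
\end{equation}
For an operator $T$ on $\R^n$ with values in a Hilbert space, put
$\|T\|_2^2=\frac1n\tr T^*T$, so that $\|T\|_2\le\|T\|$. From now on $\E$ denotes
expectation with respect to independent standard Gaussian vectors $x,z\in\R^n$,
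and $\E_z$ denotes expectation in $z$ alone. The matrix $A(x)=S_m(x)/n$ satisfies
\begin{equation}\label{A}
\|A(x)\|\le\frac{|x|^2}n,\qquad\tr A(x)=0,\qquad
\E\|A(x)\|_2^2=c_0:=\frac1{73728}.
\end{equation}
The first estimate follows by expanding \eqref{S} into four terms and using Lemma
\ref{signs}(1). The diagonal of $S_m(x)$ is zero. Finally, $S_m(x)$ has $8m^2$
entries which are not identically zero, and each is $(96\sqrt m)^{-1}$ times a
signed sum of $m^2$ distinct monomials $x_ix_j$ with $i\ne j$. Thus
$\E\tr S_m(x)^2=m^3/1152=c_0n^3$.

We shall use the Ornstein--Uhlenbeck semigroup
\[
P_tF(x)=\E_zF(x^t),\qquad x^t=e^{-t}x+\sqrt{1-e^{-2t}}\,z .
\]
It is a semigroup of self-adjoint operators on Gaussian $L^2$, also for Hilbert
space valued maps, and $0\le P_t\le\Id$ (see \cite{B}). The vector $x^t$ is
standard Gaussian. We also record that
\begin{equation}\label{gauss}
\E|x^t-x|^2\le2tn,\qquad\E\Big(\frac{|x|^2}n-1\Big)^2=\frac2n,\qquad
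\mathbb{P}(|x|\ge2\sqrt n)\le\frac1n,
\end{equation}
and that each moment of $|x|^2/n$ is bounded independently of $n$.

A Lipschitz map $U$ from $\R^n$ to a Hilbert space is differentiable almost
everywhere, and we set
\[
Q(U)=\frac1n\,\E\tr\big(A(x)\,U'(x)^*U'(x)\big).
\]
This measures the correlation between $A$ and the metric induced by $U$. The main
point is that only the rapidly oscillating part of $U'$ can contribute to it.

\begin{lemma}\label{main}
If $U$ is an $L$-Lipschitz map from $\R^n$ to a Hilbert space and $t>0$, then
\[
|Q(U)|\le\E\|U'-P_tU'\|_2^2+\Big(6+\frac3t\Big)\frac{L^2}{\sqrt n}.
\]
\end{lemma}

\pf Let $R_{ij}=x_i\partial_j-x_j\partial_i$. Applying \eqref{S} to the gradient
of each coordinate of $U$ and adding, we get
\begin{equation}\label{QR}
Q(U)=\frac1{48\sqrt m\,n^2}\sum_{a,b,c,d}\eps_{abcd}\,
\E\langle R_{ab}U,R_{cd}U\rangle .
\end{equation}
Put $N_s=e^sP_s$, so that $(N_sU)'=P_sU'$.

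\begin{claim}
For $s>0$ we have $|Q(N_sU)|\le L^2/(2s\sqrt n)$ and $R_{ij}N_sU=N_sR_{ij}U$.
\end{claim}

\noindent\textbf{Proof of the Claim.} The map $V=N_sU$ is $C^\infty$, with
bounded derivatives of every positive order. Write subscripts for partial
derivatives. Differentiating the Gaussian kernel gives
\begin{equation}\label{second}
V_{ij}(x)=(e^{2s}-1)^{-1/2}\,\E_z\big[z_jU_i(x^s)\big].
\end{equation}
The $z_j$ are orthonormal, so Bessel's inequality yields
$\sum_{i,j}|V_{ij}|^2\le nL^2/(2s)$.

Let $\gamma_{ij}=\langle V_i,V_j\rangle$. For $i\neq j$, Gaussian integration by
parts gives $\E[x_ix_jF]=\E[\partial_i\partial_jF]$. Hence
\begin{align*}
\E\langle R_{ab}V,R_{cd}V\rangle
&=\E\big[\partial_a\partial_c\gamma_{bd}-\partial_a\partial_d\gamma_{bc}
-\partial_b\partial_c\gamma_{ad}+\partial_b\partial_d\gamma_{ac}\big]\\
&=2\,\E\big[\langle V_{ad},V_{bc}\rangle-\langle V_{ac},V_{bd}\rangle\big].
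\end{align*}
The second equality is the computation behind the Gauss equation: on expanding,
the third derivatives cancel, and so do the terms
$\langle V_{ab},V_{cd}\rangle$. By \eqref{QR} and Lemma \ref{signs}(2), applied
to each coordinate of $V$,
\[
|Q(V)|\le\frac{4\cdot12m}{48\sqrt m\,n^2}\,\E\sum_{i,j}|V_{ij}|^2
\le\frac{L^2}{2s\sqrt n}.
\]
Finally, from the definition of $P_s$,
\[
P_sR_{ij}U-R_{ij}P_sU
=\sqrt{1-e^{-2s}}\;\E_z\big[z_iU_j(x^s)-z_jU_i(x^s)\big].
\]
This vanishes by \eqref{second}, since $V_{ij}=V_{ji}$.\epf

Let $Q(\cdot,\cdot)$ be the symmetric bilinear form associated with $Q$. By
\eqref{QR}, the commutation just proved, and the self-adjointness of $N_{t/2}$,
we have $Q(U,N_tU)=Q(N_{t/2}U)$. Therefore
\[
|Q(U)-Q(U-N_tU)|=|2Q(N_{t/2}U)-Q(N_tU)|\le\frac{3L^2}{t\sqrt n}.
\]
On the other hand $\|U'-P_tU'\|\le2L$, so \eqref{A} and \eqref{gauss} give
\[
|Q(U-N_tU)|\le\E\Big[\frac{|x|^2}n\|U'-P_tU'\|_2^2\Big]
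\le\E\|U'-P_tU'\|_2^2+4L^2\sqrt{2/n}.
\]
Adding the two estimates proves the Lemma.\epf

We now define the metric. Let $H$ be the Hilbert sum of the spaces
$X_m=\R^{4m}$, $m\ge1$, and write $p_m$ for the component of $p\in H$ in $X_m$.
Fix $0<\kappa\le1$ and put
\begin{equation}\label{metric}
G_m(y)=\Id+\kappa e^{-|y|^2}S_m(y),\qquad
g(p)(v,w)=\sum_m\langle G_m(p_m)v_m,w_m\rangle .
\end{equation}
Since $\|S_m(y)\|\le|y|^2$, we have $\frac12\Id\le G_m\le\frac32\Id$. The maps
$e^{-|y|^2}S_m(y)$ have entire extensions to the complexified spaces. At $y+iy'$
with $|y'|\le1$, these have norm at most $e^{1-|y|^2}(|y|+1)^2$, which is bounded
by an absolute constant. By Cauchy's estimates, $g$ is real analytic, and its
$k$th derivative is bounded by $C_k\kappa$ for each $k\ge1$, with $C_k$ absolute.
It is complete, being uniformly equivalent to the flat metric.

\begin{theorem}\label{rigid}
Let $g$ be the metric \eqref{metric}, let $\Omega\subset H$ be open, and let $u$
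be a $C^1$ isometric immersion of $(\Omega,g)$ into a Hilbert space $K$. Put
$c_1=\sqrt\kappa/1536$.
\begin{enumerate}
\item For every ball $B(p,r)\subset\Omega$ with $r\le1$ and every $\delta>0$,
\[
\sup\big\{\|u'(y)-u'(y')\|:\ y,y'\in B(p,r),\ |y-y'|\le\delta\big\}\ge c_1r .
\]
In particular, $u'$ is uniformly continuous on no ball and differentiable at no
point.
\item The codimension of $u$ is infinite at every point.
\end{enumerate}
\end{theorem}

\pf Let $B(p,r)\subset\Omega$ with $r\le1$. Since $\|u'\|\le2$, the map $u$ is
$2$-Lipschitz on this ball. Take $m$ so large that $|p_m|<r/2$. Let $\pi$ be the
nearest point retraction of $X_m=\R^n$ onto the closed ball of radius $2\sqrt n$
about $0$, and put
\[
\sigma=\frac r{4\sqrt n},\qquad\iota(x)=p-p_m+\sigma\pi(x)\in B(p,r),\qquad
U=\sigma^{-1}u\circ\iota .
\]
The map $U$ depends on $m$ and is $2$-Lipschitz. For $|x|<2\sqrt n$, its
derivative $U'(x)$ is the restriction of $u'(\iota(x))$ to $X_m$, and so
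\begin{equation}\label{pull}
U'(x)^*U'(x)=G_m(\sigma x)=\Id+\frac{\kappa r^2}{16}e^{-\sigma^2|x|^2}A(x).
\end{equation}
On this set $e^{-\sigma^2|x|^2}\ge e^{-1/4}>\frac12$. By \eqref{A},
\eqref{gauss} and the Cauchy--Schwarz inequality, its complement contributes
$O(n^{-1/2})$ to $Q(U)$ and to $\E\|A\|_2^2$. Since $\tr A=0$ and
$\kappa c_0/32=c_1^2$, it follows that
\begin{equation}\label{lowerQ}
Q(U)\ge c_1^2r^2-O(n^{-1/2}),
\end{equation}
with an absolute implied constant. Lemma \ref{main} now gives
\begin{equation}\label{high}
\liminf_{m\to\infty}\E\|U'-P_tU'\|_2^2\ge c_1^2r^2\qquad\text{for every }t>0 .
\end{equation}
We deduce both assertions from \eqref{high}.

\medskip

(1) Let $\omega$ be the supremum in the statement. By \eqref{gauss},
$\E|\iota(x)-\iota(x^t)|^2\le2t\sigma^2n\le t$. Jensen's and Chebyshev's
inequalities give
\begin{equation}\label{osc}
\E\|U'-P_tU'\|_2^2\le\E\|U'(x)-U'(x^t)\|^2
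\le\omega^2+16\Big(\frac t{\delta^2}+\frac2n\Big).
\end{equation}
Letting $m\to\infty$ and then $t\to0$, we get $\omega\ge c_1r$. If $u'$ were
differentiable at $p$, we would have $\omega\le\|u''(p)\|\delta+o(r)$ as
$r\to0$. Taking $\delta=r^2$ would contradict $\omega\ge c_1r$.

\medskip

(2) Suppose that the range $T$ of $u'(p)$ has finite codimension $k$. We shall
project the regularized map back onto the manifold, and conclude that
regularization loses almost no energy, contrary to \eqref{high}.

Let $\Pi$ be the orthogonal projection of $K$ onto $T$. The operator
$\Pi u'(p):H\to T$ has an inverse of norm at most $\sqrt2$. By the inverse
function theorem there are an open ball $D\subset T$ about $\Pi u(p)$ and a $C^1$
map $\psi:D\to\Omega$ with $\|\psi'\|\le2$, such that $\Pi u\psi$ is the identity
on $D$ and $\psi\Pi u$ is the identity near $p$. Fix $r\le1$ so small that the
latter holds on $B(p,r)$ and that $D$ has radius greater than $2r$. Since $u$ is
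isometric, for $\xi\in D$ and $w\in T$ we have
\begin{equation}\label{rank}
g(\psi(\xi))\big(\psi'(\xi)w,\psi'(\xi)w\big)
=|w|^2+|(\Id-\Pi)(u\psi)'(\xi)w|^2 .
\end{equation}
The operator in the last term has rank at most $k$ and norm at most $4$.

The map $\sigma\Pi P_tU=\Pi P_t(u\circ\iota)$ takes values in $D$. So we may
define $C^1$ maps $Z:\R^n\to H$ and $Y:\R^n\to\R^n$ by
\[
Z=\psi(\sigma\Pi P_tU),\qquad Y(x)=\sigma^{-1}Z(x)_m .
\]
We have $(P_tU)'=e^{-t}P_tU'$ and $\|Y'\|\le4$. Apply \eqref{rank} to the $n$
partial derivatives of $\Pi P_tU$ and add. On the left, discard the nonnegative
contributions of all blocks other than $X_m$. This gives
\begin{equation}\label{energy}
\frac1n\tr\big(Y'^*G_m(\sigma Y)Y'\big)\le\|P_tU'\|_2^2+\frac{64k}n .
\end{equation}

We next bound the left side from below. Since $\iota=\psi\Pi u\iota$, we have
$|Z(x)-\iota(x)|\le4\sigma\E_z|x^t-x|$. Hence
$\E|Y(x)-\pi(x)|^2\le32tn$. Also $\E|x-\pi(x)|^2=o(n)$. So the map
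$\Delta(x)=Y(x)-x$ satisfies
\begin{equation}\label{near}
\limsup_{m\to\infty}\eta_m\le\sqrt{32t},\qquad\text{where }
\eta_m=\Big(\frac1n\E|\Delta|^2\Big)^{1/2}.
\end{equation}
Put $\Gamma(x)=G_m(\sigma x)$. Recall that $\|G_m'\|\le C_1$ and
$\sigma\le n^{-1/2}$. Thus replacing $G_m(\sigma Y)$ by $\Gamma$ changes the
expectation of the left side of \eqref{energy} by at most $16C_1\eta_m$. As
$\Gamma\ge0$ and $\tr\Gamma=n$,
\[
\tr(Y'^*\Gamma Y')\ge n+2\tr(\Gamma\Delta').
\]
Gaussian integration by parts gives
\[
\E\tr(\Gamma\Delta')
=\E\Big\langle\Gamma(x)x-\sum_{i=1}^n\partial_i\Gamma(x)e_i,\ \Delta(x)\Big\rangle .
\]
Here $|\Gamma(x)x|\le2|x|$ and
$|\sum_i\partial_i\Gamma(x)e_i|\le n\sigma C_1\le C_1\sqrt n$. Consequently
$|\E\tr(\Gamma\Delta')|\le(2+C_1)n\eta_m$. Combining these estimates with
\eqref{energy} and \eqref{near}, we obtain
\[
\liminf_{m\to\infty}\E\|P_tU'\|_2^2\ge1-C\sqrt t
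\]
for an absolute constant $C$.

On the other hand, $\E\|U'\|_2^2\to1$ by \eqref{pull}. Since $0\le P_t\le\Id$, we
have $(\Id-P_t)^2\le\Id-P_t^2$, and therefore
\[
\limsup_{m\to\infty}\E\|U'-P_tU'\|_2^2
\le\limsup_{m\to\infty}\big(\E\|U'\|_2^2-\E\|P_tU'\|_2^2\big)\le C\sqrt t .
\]
For small $t$ this contradicts \eqref{high}.\epf

The quantity $Q(U)$ is linear in the induced metric. This lets us perturb an
arbitrary metric. By \cite{EE}, every manifold is diffeomorphic to an open subset
of $H$, so the next statement applies to all of them.

\begin{corollary}\label{generic}
Let $g_0$ be any Riemannian metric on an open set $M\subset H$, and let $g$ be as
in \eqref{metric}. For all but countably many $\lambda>0$, no nonempty open
subset of $(M,g_0+\lambda g)$ has an isometric immersion with uniformly
continuous derivative into a Hilbert space.
\end{corollary}

\pf Since $M$ has a countable base of balls $B(p,r)$ with $r\le1$, it suffices to
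show that each such ball admits such an immersion for at most one $\lambda$.
Suppose that $u_1,u_2$ are such immersions for $\lambda_1>\lambda_2$. Their
derivatives are bounded, being uniformly continuous on a ball. Form $U^{(1)}$ and
$U^{(2)}$ from them as in the proof of Theorem \ref{rigid}. Estimate \eqref{osc}
holds with $16$ replaced by $4\operatorname{Lip}(u_i)^2$. Together with Lemma
\ref{main}, it shows that $Q(U^{(i)})\to0$ as $m\to\infty$, because $t$ and then
$\delta$ may be taken arbitrarily small. But
$u_1^*\e-u_2^*\e=(\lambda_1-\lambda_2)g$, so the proof of \eqref{lowerQ} gives
\[
\liminf_{m\to\infty}\big(Q(U^{(1)})-Q(U^{(2)})\big)
\ge(\lambda_1-\lambda_2)c_1^2r^2>0,
\]
a contradiction.\epf

The proof also gives a rate in finite dimensions.

\begin{corollary}\label{finite}
Let $r,\kappa,\alpha\in(0,1]$. There is $c_2>0$ such that, for all large $n=4m$,
the following holds. If $u$ is a $C^1$ isometric immersion of the ball
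$B(0,r)\subset\R^n$, with the metric $G_m$, into a Hilbert space, then the
$\alpha$-H\"older constant of $u'$ is at least $c_2n^{\alpha/4}$.
\end{corollary}

\pf Let $N$ be this constant, and define $U$ as before, with $p=0$. As in
\eqref{osc}, $\E\|U'-P_tU'\|_2^2\le N^2t^\alpha+32/n$. Take
$t=24/(c_1^2r^2\sqrt n)$. Then \eqref{lowerQ} and Lemma \ref{main}, with $L=2$,
give $N^2t^\alpha\ge\frac12c_1^2r^2-O(n^{-1/2})$.\epf

\begin{remark}
{\em The Christoffel operators of $G_m$ are bounded independently of $m$. For a
$C^2$ isometric immersion, $u''$ therefore differs from the second fundamental
form by a bounded term. Taking $\alpha=1$, we see that the supremum norm of the
second fundamental form is at least of order $n^{1/4}$, in any codimension. This
is so although, for small $\kappa$, the metrics $G_m$ are as close as we wish to
the flat metric in any fixed $C^k$ norm, uniformly in the dimension.}
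\end{remark}

\end{document}
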